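\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{scheme}{Scheme}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\SSS}{\mathsf{S}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\rs}{\mathrm{RS}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\Ex}{\mathbf{E}}

\title{Evaluating Every Low-Degree Polynomial of Reed-Solomon-Coded Symbols with a Constant Number of Downloaded Symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

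\begin{document}
\maketitle

\begin{abstract}
Low-bandwidth schemes are known for linear functions of Reed-Solomon-coded data. Kiah, Kim, Kruglik, Ling and Wang asked for schemes that evaluate low-degree polynomials. We show that the answer depends on the size of the field and on the rate.

Fix a degree $D$ and a rate $R<1/(2D)$. We construct Reed-Solomon codes of length $n$ and dimension $k=\lfloor Rn\rfloor$ over $\mathrm{GF}(2^t)$, with $t=n^{O(\log n)}$, on which \emph{every} polynomial of degree $D$ in the $k$ data symbols is evaluated with $2/(1-2DR)+o(1)$ symbols of communication. Decoding costs $k$ symbols, and the output is one symbol. The scheme takes one round, after a setup that costs $o(1)$ symbols and does not depend on the polynomial. The setup can be traded for a $1-o(1)$ factor in the rate. With a constant-factor increase in bandwidth, the scheme tolerates a constant fraction of silent or erroneous nodes. For fixed $n$, the same bandwidth is attained by almost every Reed-Solomon code over a large prime field.

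We also prove two lower bounds for arbitrary deterministic protocols and $D\ge2$. At any rate above $1/D$, some polynomial of degree $D$ needs $\Omega(k)$ symbols. For full-length codes of any constant rate, almost every multilinear quadratic form needs $(1-o(1))k$ symbols.
\end{abstract}

\section{Introduction}

A Reed-Solomon code of dimension $k$ over a field $\FF$ represents data as a polynomial $f$ of degree less than $k$, and node $j$ stores $c_j=f(\alpha_j)$. Any function of the data can be computed by downloading $k$ symbols and interpolating. When the value of the function is a single symbol, one would like to pay for about one symbol.

For linear functions, large savings are possible. Guruswami and Wootters \cite{GW} treated one coded symbol, which is the repair problem of \cite{DGWWR}. Shutty and Wootters \cite{SW} treated all linear functions on full-length codes. Kiah, Kim, Kruglik, Ling and Wang \cite{KKKLW} gave explicit schemes for weighted sums of $\ell$ coded symbols. Their paper closes with four problems. Problem (B) asks for schemes for low-degree polynomials. Problem (C) asks about very large extension degrees and about prime fields, and Problem (D) asks about erroneous nodes.

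In this paper we answer Problem (B). The answer is positive in both regimes of Problem (C), and in the first of them it includes the robustness of Problem (D). For full-length codes the answer is negative.

\subsection{Motivating Example and Some Comparisons}

Suppose that the data symbols are $x_i=f(\beta_i)$, $1\le i\le k$, and that a user wants a quadratic form $\sum_{i,i'}w_{ii'}x_ix_{i'}$. An example is the inner product of the first half of the data with the second half.

The known way to handle a nonlinear function is to let each node square its symbol \cite{SW}. The nodes then hold a codeword of $f^2$, to which a linear scheme applies. This works for $\sum_ix_i^2$. However, the linear functions of $f^2$ span at most $2k-1$ dimensions, while the quadratic forms span $k(k+1)/2$. Squaring multiplies $f(\beta)$ only by itself, and never by $f(\beta')$.

Our starting point is that a node can do more than multiply. Imagine that all field elements, including the evaluation points, are polynomials in a variable $\theta$. Node $j$ can then differentiate its own symbol, and it obtains
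\[
\frac{\partial c_j}{\partial\theta}=\frac{\partial f}{\partial\theta}(\alpha_j)+f'(\alpha_j)\,\frac{\partial\alpha_j}{\partial\theta}.
\]
The last term is new information about $f$. It is masked by another codeword, but the mask is small in degree. In effect, the node has moved its evaluation point infinitesimally. We use such moves to high order to carry any data symbol $f(\beta)$ to one common position, at the price of doubling the degree. There the symbols can be multiplied. A finite field has no nonzero derivation, so the nodes first lift their symbols to a polynomial ring. The lifts can be made consistent with very little communication.

For instance, take $n=1024$ and $k=64$. Over a suitable, very large field, every quadratic form then costs less than $2.7$ symbols instead of $64$. Section~\ref{sec:numerical} gives more values.

\subsection{Our Contributions}

\begin{enumerate}[(A)]
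\item \textbf{Explicit schemes for all polynomials of degree $D$.} On explicit Reed-Solomon codes, any $d\ge 2D(k-1)+2r-1$ nodes can evaluate any polynomial of degree $D$ by sending a $1/r$ fraction of a symbol each (Theorem~\ref{thm:main}). Every $2e$ further nodes allow $e$ missing answers or $\lfloor e/2\rfloor$ wrong ones. In characteristic two, the extension degree is quasi-polynomial in $n$.
\item \textbf{Prime fields.} For fixed parameters, almost every choice of evaluation points in a large prime field gives the same bandwidth, up to an arbitrarily small additive term (Theorem~\ref{thm:prime}).
\item \textbf{Lower bounds.} The restriction on the rate is necessary up to a factor of two, and full-length codes admit essentially no saving (Theorem~\ref{thm:lower}).
\end{enumerate}

\section{Preliminaries}

Write $[n]=\{1,\dots,n\}$. Logarithms are to base $2$ unless a base is shown. For distinct points $\W=\{\alpha_1,\dots,\alpha_n\}\subseteq\FF$, the code $\rs(\W,k)$ consists of the words $(f(\alpha_j))_{j\in[n]}$ with $f\in\FF[x]$ and $\deg f<k$. We call $f$ the \emph{message}, and we assume $2\le k\le n$. A \emph{symbol} is $\log|\FF|$ bits. If $\FF$ has degree $t$ over a subfield $\BB$, a \emph{sub-symbol} is an element of $\BB$.

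\subsection{Evaluation Framework}

\begin{definition}
A \emph{query of degree $D$} consists of points $\beta_1,\dots,\beta_\ell\in\FF$ and a polynomial $\Psi\in\FF[X_1,\dots,X_\ell]$ of total degree at most $D$. Its \emph{value} is
\[
\SSS=\Psi\big(f(\beta_1),\dots,f(\beta_\ell)\big).
\]
\end{definition}

There is no restriction on $\ell$. Taking $\ell=k$ and distinct $\beta_i$ gives every polynomial of degree at most $D$ in the coefficients of $f$. The weighted sums of \cite{KKKLW} are queries of degree $1$.

Node $j$ knows $c_j=f(\alpha_j)$. As in \cite{SW,KKKLW}, the query and the set of helper nodes are public and are not charged for. A \emph{protocol} is a deterministic exchange of messages between the nodes and a user, after which the user outputs $\SSS$. Its \emph{bandwidth} is the worst-case total communication in both directions.

Our protocols have a special form. First comes a \emph{setup}, which is run once and does not depend on the query. After that, each helper sends a single message for each query.

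A \emph{box} is a set of the form $\{f: f(\alpha_j)\in A_j\text{ for all }j\}$, where $A_j\subseteq\FF$. We use the following standard fact \cite[Ch.~1]{KN}.
\begin{equation}\label{eq:boxes}
\parbox{0.85\textwidth}{A protocol with bandwidth $b$ bits partitions the messages into at most $2^b$ boxes, and $\SSS$ is constant on each of them.}
\end{equation}

\subsection{Related Work}

\begin{itemize}
\item \textbf{Linear functions.} For full-length codes of constant rate and fixed characteristic, Shutty and Wootters \cite{SW} evaluate any linear function with $O(n)$ bits. The schemes of \cite{KKKLW} download $d(t-s)$ sub-symbols when $d\ge\ell|\BB|^s-\ell+k$. Here $s\le\log d$, so they do not help when $t$ is very large. Trace repair with erroneous nodes is studied in \cite{KKLK}.

\item \textbf{Nonlinear functions.} The squaring method above is from \cite{SW}. Blackwell and Wootters \cite{BW} study quadratic monomials. In their model they obtain a lower bound of about two symbols, which excludes savings for $k=2$. We know of no earlier scheme that beats decoding for general quadratic forms at constant rate.

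\item \textbf{Packed secret sharing and coded computation.} In \cite{FY,LCC}, each \emph{variable} has its own codeword, and the positions of a codeword hold independent instances. Polynomials can then be evaluated pointwise. A designer who is free to choose the layout can use this method. In our problem all the variables lie in the same codeword. In packed secret sharing, moving values between positions of a codeword is done by an interactive protocol in which the parties exchange shares (see \cite{GPS}).

\item \textbf{Techniques.} Our last step is trace repair \cite{GW} over a subfield that contains the helpers' points, as in Tamo, Ye and Barg \cite{TYB}. Points of the form $\gamma^{M^i}$, with small boundary losses, were used by Ye and Barg \cite{YB}. The prime-field version is in the spirit of real interference alignment \cite{MOMK}, and nonlinear repair over prime fields was introduced by Con and Tamo \cite{CT}. Extracting one coefficient of a series in $\eps$ is the device of border rank \cite{Bini}. Derivatives of coded symbols appear in private information retrieval \cite{WY}, where servers compute them from known data, and in list decoding \cite{BCPZZ}, where they are unknowns. The rate lower bound uses the argument of Babai, Nisan and Szegedy \cite{BNS}. The new ingredient is Lemma~\ref{lem:key}, together with the cheap lifting that makes it apply to finite fields.
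\end{itemize}

\subsection{Results Overview}

\begin{theorem}\label{thm:main}
Let $n\ge k\ge2$, $r\ge2$ and $0<\eta<1$, and let $\BB$ be a finite field. Put $m=\lceil\log n\rceil$ if $\BB$ has characteristic two, and $m=n$ otherwise. Put $M=\lceil(n+1)mk^3/\eta\rceil$, and let $\FF$ be the extension of $\BB$ of degree $t=rM^m$. There is an explicit set $\W\subseteq\FF$ of $n$ points such that $\rs(\W,k)$ has the following properties.
\begin{enumerate}[(i)]
\item There is a setup with total communication at most $\eta$ symbols, after which each node keeps at most $\eta$ extra symbols.
\item Let $D\ge1$ and $e\ge0$, and let $\A$ be any set of $d$ nodes with
\begin{equation}\label{eq:cond}
d\ge 2D(k-1)+2(r+e)-1.
\end{equation}
After the setup, every query of degree $D$ is evaluated in one round, with $t/r$ sub-symbols from each node of $\A$. The output is correct even if $e_1$ answers are missing and $e_2$ are wrong, provided $e_1+2e_2\le e$.
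\item There is a $\BB$-subspace $\FF_0\subseteq\FF$ of dimension at least $(1-\eta)t$ such that (ii) holds with no setup for all messages with coefficients in $\FF_0$.
\end{enumerate}
\end{theorem}

Take $\BB=\mathrm{GF}(2)$, $d=n$, $e=0$, $\eta=1/n$ and $r=\lfloor(n+1)/2\rfloor-D(k-1)$. This gives the following.

\begin{corollary}\label{cor:main}
Fix $D\ge1$ and $0<R<1/(2D)$. For all large $n$, there is an explicit Reed-Solomon code of length $n$ and dimension $\lfloor Rn\rfloor$ over $\mathrm{GF}(2^t)$, with $t=n^{O(\log n)}$, on which every query of degree $D$ has a protocol with bandwidth
\[
\frac{2}{1-2DR}+o(1)\quad\text{symbols, setup included.}
\]
\end{corollary}

A query that takes every value in $\FF$ needs at least one symbol. So the corollary is optimal up to a constant factor.

\begin{theorem}\label{thm:prime}
Fix $n\ge k\ge2$, $r\ge2$ and $\eta>0$, and let $p\to\infty$ through the primes. For all but an $o(1)$ fraction of the tuples $(\alpha_1,\dots,\alpha_n)\in\mathrm{GF}(p)^n$, the corresponding Reed-Solomon code of dimension $k$ has the following property. Every query of degree $D$ can be evaluated from any $d\ge2D(k-1)+2r-1$ nodes, in one round after a setup. The total bandwidth, setup included, is at most $d/r+\eta$ symbols.
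\end{theorem}

\begin{theorem}\label{thm:lower}
Let $D\ge2$. Consider any Reed-Solomon code of length $n$ and dimension $k$ over a field of size $Q$, and fix distinct points $\beta_1,\dots,\beta_k$.
\begin{enumerate}[(i)]
\item Suppose that $u=\lfloor(k-\lceil n/D\rceil)/D\rfloor\ge1$. Then there is a query of degree $D$ for which every protocol uses at least $2^{1-D}u\log\frac{Q}{D-1}$ bits.
\item Suppose that the integer $\omega\le k$ satisfies $\binom{\omega}{D}\log Q\ge nQ+k$. Then for all but a $2^{-k}$ fraction of the multilinear forms $\Psi(X_1,\dots,X_k)$ of degree $D$, every protocol uses more than $(k-\omega)\log Q-k$ bits.
\end{enumerate}
\end{theorem}

\begin{remark}
Fix $D\ge2$ and the rate $R$, and let $n\to\infty$. If $R>1/D$, part (i) gives $\Omega(k)$ symbols over every field. If $Q=o(k^{D-1}\log k)$, we can take $\omega=o(k)$ in part (ii), which gives $(1-o(1))k$ symbols at every rate. This covers quadratic forms on full-length codes, the setting in which all linear functions are cheap \cite{SW}.
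\end{remark}

\section{Low-Bandwidth Evaluation Schemes}\label{sec:schemes}

In this section we prove Theorem~\ref{thm:main}. We first show what the nodes can compute once they hold a lifted codeword. We then show how they obtain one.

\subsection{Evaluation from a Lifted Codeword}\label{sec:key}

Let $\theta=(\theta_1,\dots,\theta_m)$ be variables and let $\tau=(\tau_1,\dots,\tau_m)\in\FF^m$. Write $\ev:\FF[\theta]\to\FF$ for evaluation at $\tau$. The evaluation points of the code will be $\alpha_j=a_j(\tau)$, assumed distinct, where the linear forms $a_1,\dots,a_n\in\ZZ[\theta]$ satisfy one of two conditions.
\begin{enumerate}[(F1)]
\item Each $a_j$ is one of the variables.
\item $\FF$ has characteristic two, and each $a_j$ is a (possibly empty) sum of distinct variables.
\end{enumerate}
Polynomials with integer coefficients are read in $\FF[\theta]$ when needed.

\begin{definition}
A \emph{lift} of the message $f$ is a polynomial $\hat f\in\FF[\theta][x]$ of degree less than $k$ in $x$ that becomes $f$ when $\ev$ is applied to its coefficients. The \emph{lifted codeword} has entries $\hat c_j=\hat f(a_j)\in\FF[\theta]$.
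\end{definition}

Let $\eps$ be a new variable. For $w\in\FF$, put
\[
\varphi_w(x)=x+\eps(wx-x^2).
\]
We use three properties of these polynomials. For all $b_1,\dots,b_m\in\FF[[\eps]]$ and all $j$,
\begin{equation}\label{eq:phi}
\varphi_w(x)\equiv x \pmod\eps,\qquad
\varphi_w(1/\eps)=w,\qquad
\varphi_w\big(a_j(b)\big)=a_j\big(\varphi_w(b_1),\dots,\varphi_w(b_m)\big).
\end{equation}
The third property is trivial under (F1). Under (F2) it holds because $\varphi_w$ is additive. Thus $\varphi_w$ is infinitesimally close to the identity on $\FF[[\eps]]$, yet it sends the one point $1/\eps$ to any prescribed $w$.

Fix $z\in\FF$. For $i\in[m]$, let $b_i\in\FF[[\eps]]$ be the solution of $\varphi_z(b_i)=\tau_i$. It exists and is unique, because the iteration $b\mapsto\tau_i-\eps(zb-b^2)$ is a contraction in the $\eps$-adic metric. Put $\xi_j=a_j(b_1,\dots,b_m)$. By \eqref{eq:phi},
\begin{equation}\label{eq:xi}
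\xi_j\equiv\alpha_j\pmod\eps,\qquad \varphi_z(\xi_j)=\alpha_j .
\end{equation}
For $w\in\FF$, define the $\FF$-algebra homomorphism
\[
\sigma_w:\FF[\theta]\to\FF[[\eps]],\qquad\theta_i\mapsto\varphi_w(b_i).
\]
By \eqref{eq:phi} again,
\begin{equation}\label{eq:sigma}
\sigma_w(g)\equiv\ev(g)\pmod\eps\ \text{ for all } g\in\FF[\theta],\qquad \sigma_w(a_j)=\varphi_w(\xi_j).
\end{equation}

Now fix a query and a set $\A$ of $d$ nodes. For $j\in\A$, put
\begin{equation}\label{eq:P}
\nu_j=\prod_{j'\in\A\setminus\{j\}}\frac{1-\eps\xi_{j'}}{\xi_j-\xi_{j'}},\qquad
P_j=[\eps^{d-1}]\Big(\nu_j\,\Psi\big(\sigma_{\beta_1}(\hat c_j),\dots,\sigma_{\beta_\ell}(\hat c_j)\big)\Big).
\end{equation}
Here $[\eps^{d-1}]$ denotes the coefficient of $\eps^{d-1}$. By \eqref{eq:xi} the denominators are units, so $\nu_j\in\FF[[\eps]]$. The element $P_j\in\FF$ depends only on $\hat c_j$ and public data.

\begin{lemma}\label{lem:key}
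Let $(\hat c_j)$ be any lifted codeword of $f$, and let the query have degree $D$. For every $y\in\FF[x]$ with $2\deg y+2D(k-1)\le d-1$,
\[
\sum_{j\in\A}y(\alpha_j)\,P_j=y(z)\,\SSS .
\]
\end{lemma}

\begin{proof}
For $i\in[\ell]$, let $f_i\in\FF[[\eps]][x]$ be obtained by applying $\sigma_{\beta_i}$ to the coefficients of $\hat f$. By \eqref{eq:sigma}, $f_i\equiv f\pmod\eps$. Put
\[
G_i(x)=f_i\big(\varphi_{\beta_i}(x)\big),\qquad H(x)=\Psi\big(G_1(x),\dots,G_\ell(x)\big).
\]
Then $\deg G_i\le2(k-1)$, so $\deg H\le2D(k-1)$.

We evaluate $H$ in two places. First, since $\sigma_{\beta_i}$ is a ring homomorphism,
\[
\sigma_{\beta_i}(\hat c_j)=f_i\big(\sigma_{\beta_i}(a_j)\big)=f_i\big(\varphi_{\beta_i}(\xi_j)\big)=G_i(\xi_j).
\]
Hence $P_j=[\eps^{d-1}]\big(\nu_jH(\xi_j)\big)$. Second, $G_i(1/\eps)=f_i(\beta_i)$ by \eqref{eq:phi}. This is a power series with constant term $f(\beta_i)$. Hence $H(1/\eps)$ is a power series with constant term $\SSS$.

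The polynomial $y(\varphi_z(x))H(x)$ has degree at most $d-1$ over the field $\FF((\eps))$. Interpolate it at the $d$ distinct points $\xi_j$, $j\in\A$, and evaluate at $1/\eps$. The Lagrange coefficient of $\xi_j$ is $\eps^{1-d}\nu_j$. Since $\varphi_z(1/\eps)=z$ and $\varphi_z(\xi_j)=\alpha_j$, we get
\[
y(z)\,H(1/\eps)=\sum_{j\in\A}y(\alpha_j)\,\eps^{1-d}\,\nu_j\,H(\xi_j).
\]
The elements $y(z)$ and $y(\alpha_j)$ lie in $\FF$. Comparing the coefficients of $\eps^0$ proves the lemma.
\end{proof}

\subsection{The Code and the Setup}\label{sec:setup}

Take the parameters of Theorem~\ref{thm:main}. Let $\EE=\BB(\gamma)$ be the subfield of $\FF$ of degree $M^m$ over $\BB$. Choose $z$ with $\FF=\EE(z)$, so that $z$ has degree $r$ over $\EE$. Put
\[
\tau_i=\gamma^{M^{i-1}}\quad(i\in[m]),\qquad \Xi=\mathrm{span}_\BB\{1,z,\dots,z^{r-1}\}.
\]
In characteristic two, let $a_1,\dots,a_n$ be distinct sums of variables as in (F2). This is possible because $n\le2^m$. Otherwise let $a_j=\theta_j$. The $\tau_i$ are linearly independent over $\BB$, so the points $\alpha_j=a_j(\tau)$ are distinct. They all lie in $\EE$, and they form the set $\W$.

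Call a monomial in $\theta$ \emph{reduced} if all its exponents are less than $M$. The reduced monomials evaluate to $1,\gamma,\dots,\gamma^{M^m-1}$. Therefore each $c\in\FF$ has a unique representative $\iota(c)\in\FF[\theta]$ that is a combination of reduced monomials with coefficients in $\Xi$ and satisfies $\ev(\iota(c))=c$.

The polynomials $\iota(c_j)$ need not form a lifted codeword, because multiplication by $a_j$ can produce monomials that are not reduced. The discrepancy is governed by a few coefficients. Put $\lambda=\binom k2$. Call a reduced monomial \emph{extreme} if one of its exponents is at least $M-\lambda$. The \emph{sketch} $\sk(c)$ is the list of coefficients of the extreme monomials in $\iota(c)$. It occupies at most $m\lambda/M$ symbols.

\begin{lemma}\label{lem:sketch}
Let $g_1,\dots,g_h\in\ZZ[\theta]$ have degree at most $\lambda$. If $v_1,\dots,v_h\in\FF$ satisfy $\sum_i\ev(g_i)v_i=0$, then the polynomial $E=\sum_ig_i\,\iota(v_i)$ is determined by the $g_i$ and the sketches $\sk(v_i)$.
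\end{lemma}

\begin{proof}
Write $E=E'+E''$, where $E'$ collects the reduced monomials and $E''$ the others. Only extreme monomials of the $\iota(v_i)$ contribute to $E''$, so the sketches determine $E''$. The coefficients of $E'$ lie in $\Xi$, and $\ev(E)=0$. Hence $E'=\iota(-\ev(E''))$.
\end{proof}

Fix a set $J$ of $k$ nodes. For $i\in J$, put
\[
\Delta=\prod_{\substack{i',i''\in J\\ i'<i''}}(a_{i'}-a_{i''}),\qquad
\Lambda_i(x)=\Delta\prod_{i'\in J\setminus\{i\}}\frac{x-a_{i'}}{a_i-a_{i'}}\ \in\ZZ[\theta][x].
\]
The polynomials $\Delta$ and $\Lambda_i(a_j)$ have degree at most $\lambda$, and $\ev(\Delta)\ne0$.

\begin{scheme}[Setup]\label{scheme:setup}\leavevmode
\begin{enumerate}
\item Each node $i\in J$ sends $\sk(c_i)$ to the user, who forwards these $k$ sketches to every node.
\item Node $j$ uses Lemma~\ref{lem:sketch} to compute
\[
E_j=\sum_{i\in J}\Lambda_i(a_j)\,\iota(c_i)-\Delta\,\iota(c_j),
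\]
and sets $\hat c_j=\ev(\Delta)^{-1}\big(\Delta\,\iota(c_j)+E_j\big)$.
\end{enumerate}
\end{scheme}

\begin{lemma}\label{lem:setup}
Scheme~\ref{scheme:setup} is well defined, and it produces a lifted codeword of $f$.
\end{lemma}

\begin{proof}
Under $\ev$, the polynomial $\Lambda_i(x)$ becomes $\ev(\Delta)$ times the Lagrange polynomial of $\alpha_i$ for the points indexed by $J$. Hence
\[
\hat f(x)=\ev(\Delta)^{-1}\sum_{i\in J}\iota(c_i)\,\Lambda_i(x)
\]
is a lift of $f$. The same observation gives $\sum_{i\in J}\ev(\Lambda_i(a_j))\,c_i-\ev(\Delta)\,c_j=0$. Node $j$ knows its own sketch and those of $J$, so Lemma~\ref{lem:sketch} lets it compute $E_j$. Finally, $\hat c_j=\hat f(a_j)$ by the definition of $E_j$.
\end{proof}

\subsection{The Evaluation Scheme}

Let $\tr$ be the trace from $\FF$ to $\EE$, and let $\pi\in\EE[x]$ be the minimal polynomial of $z$.

\begin{scheme}[Evaluation; bandwidth $d/r$ symbols]\label{scheme:eval}\leavevmode
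\begin{description}
\item[Pre-computation Phase.] Compute $b_i$, $\xi_j$ and $\nu_j$ modulo $\eps^d$.
\item[Download Phase.] Each node $j\in\A$ computes $P_j$ from \eqref{eq:P} and sends $v_j=\tr(P_j)\in\EE$.
\item[Evaluation Phase.] Correct $(v_j)_{j\in\A}$ in the code with parity checks
\begin{equation}\label{eq:checks}
\sum_{j\in\A}\pi(\alpha_j)\,\alpha_j^s\,v_j=0\qquad(0\le s<e).
\end{equation}
Then recover $\SSS$ from
\begin{equation}\label{eq:traces}
\tr(z^s\SSS)=\sum_{j\in\A}\alpha_j^s\,v_j\qquad(0\le s<r).
\end{equation}
\end{description}
\end{scheme}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Scheme~\ref{scheme:setup} transmits at most $(n+1)k$ sketches, and each node keeps $k$ of them. Since $(n+1)k\cdot m\lambda/M\le\eta$, both bounds hold.

(ii) By Lemma~\ref{lem:setup}, the nodes hold a lifted codeword. Each answer is an element of $\EE$, that is, $t/r$ sub-symbols. Let $y\in\EE[x]$ have degree less than $r+e$. By \eqref{eq:cond}, Lemma~\ref{lem:key} applies to $y$. Since $y(\alpha_j)\in\EE$, taking traces gives
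\[
\sum_{j\in\A}y(\alpha_j)\,v_j=\tr\big(y(z)\,\SSS\big).
\]
The choice $y=x^s\pi(x)$ gives \eqref{eq:checks}, and the choice $y=x^s$ gives \eqref{eq:traces}.

As $r\ge2$, the polynomial $\pi$ has no root in $\EE$. So \eqref{eq:checks} defines a generalized Reed-Solomon code of minimum distance $e+1$, which corrects $e_1$ erasures and $e_2$ errors when $e_1+2e_2\le e$. Finally, $1,z,\dots,z^{r-1}$ is a basis of $\FF$ over $\EE$, so the traces in \eqref{eq:traces} determine $\SSS$.

(iii) Let $\FF_0$ consist of those $c$ for which every exponent in $\iota(c)$ is at most $M-k$. Its dimension is $r(M-k+1)^m\ge(1-\eta)t$. Suppose that the coefficients of $f$ lie in $\FF_0$, and let $\hat f$ be obtained by applying $\iota$ to each of them. Then $\hat f(a_j)$ involves only reduced monomials, has coefficients in $\Xi$, and evaluates to $c_j$. Hence $\hat f(a_j)=\iota(c_j)$. So the nodes hold a lifted codeword without communicating, and the proof of (ii) applies.
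\end{proof}

\begin{remark}
The work of a helper consists of $\ell$ substitutions and a single evaluation of $\Psi$, all over the ring $\FF[\eps]/(\eps^d)$. The error tolerance in (ii) concerns the answers to queries. The setup is assumed to have been run correctly, and in case (iii) there is nothing to assume.
\end{remark}

\section{Lower Bounds on Evaluation Bandwidth}

In this section we prove Theorem~\ref{thm:lower}. By \eqref{eq:boxes}, it suffices to show that every box on which the query is constant is small.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
Split the nodes into $D$ groups of size at most $\lceil n/D\rceil$. The messages that vanish on a given group form a space of dimension at least $k-\lceil n/D\rceil\ge Du$. We can therefore choose, one at a time, linearly independent messages $f_{s,i}$ ($s\in[D]$, $i\in[u]$) such that $f_{s,i}$ vanishes on group $s$. Let $Y_{s,i}$ be linear forms on the message space that are dual to them. These are linear in $f(\beta_1),\dots,f(\beta_k)$, so
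\[
\Psi=\sum_{i\in[u]}\ \prod_{s\in[D]}Y_{s,i}
\]
is a query of degree $D$.

Restrict attention to the messages $\sum_{s,i}y_{s,i}f_{s,i}$, with $y_1,\dots,y_D$ uniform in $\FF^u$. The symbols of group $s$ do not depend on $y_s$. So the indicator function of a box is a product $h_1\cdots h_D$ of $\{0,1\}$-valued functions, where $h_s$ does not depend on $y_s$.

Let $\chi$ be a nontrivial additive character of $\FF$. If $\Psi$ is constant on the box, then the probability of the box is $\rho=|\Ex\chi(\Psi)h_1\cdots h_D|$. As in \cite{BNS}, apply the Cauchy--Schwarz inequality once for each $s=2,\dots,D$. Step $s$ introduces an independent copy $y'_s$ of $y_s$ and removes all factors that come from $h_s$. The remaining factors come from $h_1$ and do not depend on $y_1$. Hence
\[
\rho^{2^{D-1}}\le\Ex_{y_s,y'_s\ (s\ge2)}\Big|\Ex_{y_1}\chi\Big(\sum_{i\in[u]}y_{1,i}\prod_{s\ge2}(y_{s,i}-y'_{s,i})\Big)\Big|.
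\]
The inner expectation is $1$ if all $u$ products vanish, and $0$ otherwise. So the right side is at most $((D-1)/Q)^u$. The at most $2^b$ boxes of a protocol have total probability $1$, and the bound follows.
\end{proof}

For part (ii), identify $f$ with $(f(\beta_1),\dots,f(\beta_k))\in\FF^k$.

\begin{lemma}\label{lem:foot}
Let $T\subseteq\FF^k$ with $|T|\ge2^kQ^\omega$. A uniformly random multilinear form of degree $D$ is constant on $T$ with probability at most $Q^{-\binom\omega D}$.
\end{lemma}

\begin{proof}
Fix a monomial order. Call a monomial \emph{standard} if it is not the leading monomial of a polynomial that vanishes on $T$. The standard monomials form a basis of the functions on $T$, and they are closed under taking divisors \cite[Ch.~5, \S3]{CLO}. Their exponents are less than $Q$, because $X_i^Q-X_i$ vanishes on $T$.

At most $2^kQ^{\omega-1}<|T|$ such monomials involve fewer than $\omega$ variables. So some standard monomial involves at least $\omega$ variables; fix $\omega$ of them. The constant $1$ and the $\binom\omega D$ multilinear monomials of degree $D$ in these variables are standard, hence linearly independent on $T$. Once the other coefficients of the form are fixed, at most one choice of these $\binom\omega D$ coefficients makes it constant on $T$.
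\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
There are at most $2^{nQ}$ boxes. By Lemma~\ref{lem:foot}, the probability that $\Psi$ is constant on some box with at least $2^kQ^\omega$ elements is at most $2^{nQ}Q^{-\binom\omega D}\le2^{-k}$. For every other $\Psi$, \eqref{eq:boxes} gives $2^b\cdot2^kQ^\omega>Q^k$.
\end{proof}

\section{Numerical Results}\label{sec:numerical}

Table~\ref{tab} shows the bandwidth of Scheme~\ref{scheme:eval} for $n=d=1024$ and $k=64$. In each entry, $r$ is the largest value allowed by \eqref{eq:cond}, and the field is chosen for that $r$. The setup adds at most $\eta$ symbols, once.

\begin{table}[h]
\centering
\begin{tabular}{|l|r|r|r|r|}
\hline
Scheme & $D=1$ & $D=2$ & $D=4$ & $D=6$\\\hline
Decoding, no errors & 64 & 64 & 64 & 64\\
Scheme~\ref{scheme:eval}, $e=0$ & 2.29 & 2.66 & 3.94 & 7.65\\\hline
Decoding, 25 wrong answers & 114 & 114 & 114 & 114\\
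Scheme~\ref{scheme:eval}, $e=50$ (25 wrong answers) & 2.57 & 3.05 & 4.88 & 12.20\\\hline
\end{tabular}
\caption{Bandwidth in symbols, rounded up, for an arbitrary query of degree $D$.}\label{tab}
\end{table}

These figures count communication only. The extension degree $t=rM^{10}$ is far too large for practical use at these parameters.

\section{Conclusion and Open Problems}

Over suitable large fields, a Reed-Solomon code of rate below $1/(2D)$ supports every polynomial of degree $D$ at a constant multiple of the output size. For $D\ge2$ this fails at rates above $1/D$, and it fails for full-length codes. The following questions remain open.
\begin{enumerate}[(A)]
\item What happens at rates between $1/(2D)$ and $1/D$?
\item How large must the extension degree be? Corollary~\ref{cor:main} uses $t=n^{O(\log n)}$, while Theorem~\ref{thm:lower}(ii) only excludes $t$ up to about $(D-1)\log n$.
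\item Can the setup be removed without the small loss in rate of Theorem~\ref{thm:main}(iii)?
\end{enumerate}

\appendix
\section{Evaluation Schemes over Prime Fields}

In this appendix we prove Theorem~\ref{thm:prime}. Let $\FF=\mathrm{GF}(p)$. Use $m=n+1$ variables $\theta_0,\dots,\theta_n$, with $a_j=\theta_j$, $\alpha_j=\tau_j$ for $j\in[n]$, and $z=\tau_0$. Lemma~\ref{lem:key} applies under (F1). It remains to replace the map $\iota$, the sketch, and the trace.

\paragraph{Parameters.}
Put $\lambda=\max\{\binom k2,r\}$. For $g\in\ZZ[\theta]$, let $\|g\|$ be the sum of the absolute values of its coefficients. Choose an integer $C\ge2n$, depending only on $n$ and $k$, with $\|\Delta\|+\sum_{i\in J}\|\Lambda_i(a_j)\|\le C$ for all $J$ and $j$. Let $M>\lambda$ be a multiple of $r$, and put $N=M^m$. Let $0<\delta<1$, and put $B=\lfloor p^{(1-\delta)/N}\rfloor$. Reduced and extreme monomials are defined as before. All $O(1)$ terms below are independent of $p$.

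\paragraph{Good points.}
Call $\tau\in\FF^m$ \emph{good} if it is not a zero modulo $p$ of any nonzero integer combination of reduced monomials with coefficients in $[-B,B]$. By the Schwartz--Zippel lemma, the fraction of $\tau$ that are not good is at most
\[
(2B+1)^N\,mM/p\le3^NmM\,p^{-\delta}=o(1).
\]
So all but an $o(1)$ fraction of the tuples $(\alpha_1,\dots,\alpha_n)$ extend to a good $\tau$. Fix a good $\tau$. Its coordinates are distinct, since it is not a zero of any $\theta_i-\theta_j$.

\paragraph{Representatives.}
Since $\tau$ is good, the combinations of reduced monomials with coefficients in $\{0,\dots,B\}$ take $(B+1)^N\ge p^{1-\delta}$ distinct values at $\tau$. Put $L=\lceil2p^\delta\rceil$. By the Cauchy--Davenport theorem, for large $p$ every element of $\FF$ is a sum of $L$ of these values. So for each $c\in\FF$ we can fix a combination $\iota(c)\in\ZZ[\theta]$ of reduced monomials, with coefficients in $\{0,\dots,LB\}$ and with $\ev(\iota(c))=c$. One coefficient occupies at most $(1/N+\delta)\log p+O(1)$ bits.

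\paragraph{Sketches.}
Put $B'=\lfloor B/C\rfloor$. Let $\sk(c)$ consist of the coefficients of the extreme monomials in $\iota(c)$, together with $\lfloor a/B'\rfloor$ for every coefficient $a$ of $\iota(c)$. Its length is at most
\begin{equation}\label{eq:sksize}
\Big(\frac{m\lambda}{M}(1+N\delta)+N\delta\Big)\log p+O(1)\quad\text{bits}.
\end{equation}

With these definitions, Lemma~\ref{lem:sketch} holds for $E\in\ZZ[\theta]$ whenever $\sum_i\|g_i\|\le C$. To see this, let $(v_i)$ and $(v'_i)$ both satisfy the linear relation of the lemma and have the same sketches. Each difference $\iota(v_i)-\iota(v'_i)$ has no extreme monomial, and its coefficients are less than $B'$ in absolute value. Hence $\sum_ig_i(\iota(v_i)-\iota(v'_i))$ involves only reduced monomials and has coefficients in $[-B,B]$. It vanishes at $\tau$ modulo $p$. Since $\tau$ is good, it is zero.

Consequently, Scheme~\ref{scheme:setup} and Lemma~\ref{lem:setup} apply unchanged, and the nodes obtain a lifted codeword.

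\paragraph{Download.}
Each node $j\in\A$ computes $P_j$ from \eqref{eq:P}. It sends $\sk(P_j)$, together with the $N/r$ coefficients of $\iota(P_j)$ whose $\theta_0$-exponent is divisible by $r$.

\paragraph{Evaluation.}
For $0\le s<r$, put $U_s=\sum_{j\in\A}\theta_j^s\,\iota(P_j)\in\ZZ[\theta]$. Since $d\ge2D(k-1)+2r-1$, Lemma~\ref{lem:key} gives $\ev(U_s)=z^s\SSS$. So the polynomial
\[
\theta_0^sU_0-U_s=\sum_{j\in\A}(\theta_0^s-\theta_j^s)\,\iota(P_j)
\]
vanishes at $\tau$. Its multipliers have degree less than $r\le\lambda$ and total norm at most $2n\le C$. The user therefore computes this polynomial from the sketches.

Multiplication by $\theta_j$ with $j\ge1$ does not change $\theta_0$-exponents. So the user also knows the coefficients of $U_s$ whose $\theta_0$-exponent is divisible by $r$. Adding the two gives the corresponding coefficients of $\theta_0^sU_0$. These are the coefficients of $U_0$ whose $\theta_0$-exponent is congruent to $-s$ modulo $r$. As $s$ runs from $0$ to $r-1$, the user learns all of $U_0$, and outputs $\SSS=\ev(U_0)$.

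\paragraph{Bandwidth.}
In total, at most $(n+1)k+n$ sketches are sent, together with $\frac dr(1+N\delta)\log p+O(1)$ further bits. Choose $M$ large and then $\delta$ small. By \eqref{eq:sksize}, the total is at most $(d/r+\eta)\log p$ for all large $p$. \qed

\end{document}
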